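\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\btQ}{\tilde{\mathbf{Q}}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sol}{Sol}

\begin{document}

\title{The limiting Horn inequalities determine themselves}
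\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The asymptotic Horn system $\sH[0,1]$ consists of the limiting spectra, supported in $[0,1]$, of Hermitian matrices $A+B=C$. Johnston and McSwiggen showed that it is self-characterising: it is the solution set of a system of integral inequalities indexed by its own points.

We prove that no other set has this property. More strongly, start from any set of triples of probability measures on $[0,1]$ obeying the trace identity, and repeatedly replace the set by the solutions of the inequalities it indexes. The $j$th iterate is then within Hausdorff distance $O(j^{-1/2})$ of $\sH[0,1]$, uniformly in the initial set. We also determine exactly which families of limiting Horn inequalities imply all the others: they are the families whose closure contains every Horn inequality with Littlewood--Richardson coefficient one. This gives the converse of the redundancy theorem of Johnston and McSwiggen, and shows that no such family is minimal.
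\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The eigenvalues of $n$-by-$n$ Hermitian matrices with $A+B=C$ are constrained by the trace identity and by finitely many linear inequalities, indexed by sets $T^n_r$ of triples of $r$-element subsets of $\{1,\dots,n\}$. This description was conjectured by Horn \cite{Ho} and established through the work of Klyachko \cite{Kly} and Knutson and Tao \cite{KT99}; see \cite{Fu} for a survey. It is recursive, in that the inequalities for size $n$ are the integer solutions of the inequalities for smaller sizes. Taken for all $n$ together, the same inequalities govern sums of self-adjoint operators in a finite factor \cite{BL06,BCDLT}.

Johnston and McSwiggen \cite{JM} studied what becomes of the recursion as $n\to\infty$. They placed both the inequalities and their solutions in one space $\cM$ of triples of quantile functions. Each subset $\cA\subseteq\cM$ then indexes a system of inequalities, with a solution set $\cF(\cA)\subseteq\cM$. Their self-characterisation theorem says that the asymptotic Horn system satisfies
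\[
\cF(\sH[0,1])=\sH[0,1].
\]
They also proved a redundancy theorem: the sets $T^{n_k}_{r_k}$ imply all Horn inequalities whenever the ratios $r_k/n_k$ are dense in $(0,1)$. In this paper we answer two questions that they raised about these results.

The first question is how much must be added to the equation $\cF(\cA)=\cA$ before it singles out $\sH[0,1]$. The uniqueness result \cite[Theorem 5.9]{JM} concerns a weaker form of self-characterisation, but assumes it separately within each of an infinite chain of finite subsets of $\cM$, so that Horn's induction on $n$ can be run. The equation on its own was not expected to suffice \cite[Section 5]{JM}. We show that it does. In fact, the iterates of $\cF$ converge to $\sH[0,1]$ from every starting set, including the empty set.

The second question is which inequalities can be discarded, and in particular whether the density of the ratios is necessary \cite[Section 6]{JM}. We give a necessary and sufficient condition that applies to arbitrary families of limiting inequalities.

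The obstacle to uniqueness is that the equation $\cF(\cA)=\cA$ contains no size on which to induct. To place even a small Hermitian triple in $\cA$, one must check it against every point of the unknown set $\cA$. We induct instead on the number of edges of a honeycomb. If the boundary of a honeycomb violates the inequality indexed by a point $y$, we deform the dual honeycomb until it indexes an inequality that $y$ violates. Passing to the dual can add edges, but a dimension count shows that convexity always removes more than it adds.

Several of the ingredients have earlier sources. Honeycombs and hives are due to Knutson and Tao \cite{KT99}. A duality exchanging their lengths and multiplicities appears in \cite{KTW,BCDLT}. The idea of alternating this duality with a decomposition into extremal pieces was used by Bercovici, Collins, Dykema, Li and Timotin \cite{BCDLT} to solve rigid Schubert problems. For rigid honeycombs, an exact count related to our dimension estimate is given in \cite[Theorem 3.2]{BL20}. Our redundancy criterion rests on the finite-dimensional one of Belkale \cite{Be} and Knutson, Tao and Woodward \cite{KTW}. A different uniqueness theorem, characterising the finite-dimensional Horn problem by four axioms, was recently proved by Moitra, Postnikov and Woodruff \cite{MPW}.

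\subsection{Overview}

Section \ref{sec:results} fixes notation and states the results. Section \ref{sec:honey} puts the limiting inequalities in a symmetric form and develops the operations on honeycombs that we need. The main theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:further} lists some questions that remain open.

\section{Main results}\label{sec:results}

\subsection{Definitions}

We largely follow the notation of \cite{JM}. Let $\cQ$ be the set of triples $\bQ=(Q_1,Q_2,Q_3)$ of integrable nondecreasing functions on $[0,1]$ with
\[
\tr(\bQ):=\int_0^1(Q_3-Q_1-Q_2)\dd t=0.
\]
Functions that agree almost everywhere are identified, and $\cQ$ carries the metric $\max_i\|Q_i-Q_i'\|_1$. Where pointwise values matter, we use the representative that is right-continuous on $[0,1)$ and left-continuous at $1$. Let $\cM\subset\cQ$ consist of the triples with values in $[0,1]$.

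Write $\sH_n(\R)\subset\cQ$ for the set of triples of quantile functions of the empirical spectral measures of $n$-by-$n$ Hermitian matrices $A$, $B$, $A+B$. Let $\sH(\R)$ be the closure of $\bigcup_n\sH_n(\R)$, and put
\[
\sH_n[0,1]=\sH_n(\R)\cap\cM,\qquad \sH[0,1]=\sH(\R)\cap\cM.
\]
The last set is the \textbf{asymptotic Horn system}.

A function is \textbf{$n$-atomic} if it is constant on each interval $[\frac{j-1}{n},\frac jn)$. The \textbf{$n$-average} $\bQ^n$ is obtained by averaging each entry of $\bQ$ over these intervals. We have $\bQ^n\to\bQ$, and the distance between the two is at most $1/n$ when $\bQ\in\cM$ \cite[Lemma 3.11]{JM}.

For $\btQ\in\cM$ set $\eta_{\btQ}=1-\max_i\sup\tilde Q_i$. For $0<\mu\le\eta_{\btQ}$, we say that $\bQ\in\cQ$ \textbf{satisfies the inequality $(\btQ,\mu)$} if
\[
\cE(\bQ,\btQ+\mu\bt):=\int_0^1\Big(Q_3\big(\tilde Q_3(t)+\mu t\big)-\sum_{i=1}^2Q_i\big(\tilde Q_i(t)+\mu t\big)\Big)\dd t\ \ge\ 0.
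\]
The image of the measure $\mu\dd t$ under $t\mapsto\tilde Q_i(t)+\mu t$ has a density $f_i$ with $0\le f_i\le1$ and $\int f_i=\mu$. We call $f=(f_1,f_2,f_3)$ the \textbf{densities} of the inequality. In terms of them,
\begin{equation}\label{eq:pairing}
\mu\,\cE(\bQ,\btQ+\mu\bt)=\langle\bQ,f\rangle:=\int_0^1(Q_3f_3-Q_1f_1-Q_2f_2)\dd t .
\end{equation}
In particular, each inequality is linear and continuous in $\bQ$.

For $I=\{i_1<\dots<i_r\}\subset\{1,\dots,n\}$ let $\lambda(I)=(i_r-r,\dots,i_1-1)$. For $1\le r<n$, the set $T^n_r$ consists of the triples $(I,J,K)$ of $r$-element subsets such that $\lambda(I),\lambda(J),\lambda(K)$ are the spectra of $r$-by-$r$ Hermitian matrices $A,B,A+B$. Dividing these spectra by $n$ gives a point $\bQ_{I,J,K,n}\in\sH_r[0,1]$ with values in $[0,1-r/n]$. The pair $(\bQ_{I,J,K,n},r/n)$ is a \textbf{Horn inequality of size $n$}. Its first density is the indicator function of $\bigcup_{i\in I}[\frac{i-1}n,\frac in)$, and likewise for $J$ and $K$. We call it \textbf{rigid} if the Littlewood--Richardson coefficient $c^{\lambda(K)}_{\lambda(I),\lambda(J)}$ equals $1$.

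We use the following finite-dimensional results. The translation into quantile functions is in \cite[Section 3]{JM}; the point is that a Horn inequality of size $n$ depends only on the $n$-average of $\bQ$.

\begin{thm}\label{thm:known}
Let $\bQ\in\cQ$ and $n\ge1$.
\begin{enumerate}
\item \textup{\cite{Kly,KT99}} We have $\bQ^n\in\sH_n(\R)$ if and only if $\bQ$ satisfies all Horn inequalities of size $n$.
\item \textup{\cite{Be}} In \textup{(1)} it is enough to use the rigid inequalities.
\item \textup{\cite{KTW}} The set $\sH_n(\R)$ is a polyhedral cone of dimension $3n-1$. Each rigid inequality of size $n$ defines a facet, and at a generic point of this facet each of the three spectra is simple.
\item \textup{\cite{KTW}} If $c^\gamma_{\alpha,\beta}=1$, then $c^{m\gamma}_{m\alpha,m\beta}=1$ for every integer $m\ge1$.
\end{enumerate}
\end{thm}

\subsection{The uniqueness theorem}

For $\cA\subseteq\cM$ define
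\begin{align*}
\Sol(\cA)&=\{\bQ\in\cQ \mid \bQ\text{ satisfies }(\btQ,\mu)\text{ for all }\btQ\in\cA\text{ and }0<\mu\le\eta_{\btQ}\},\\
\cF(\cA)&=\Sol(\cA)\cap\cM .
\end{align*}
Both sets are closed, and both shrink as $\cA$ grows. The set $\cA$ is \textbf{strongly self-characterising} if $\cF(\cA)=\cA$. The first assertion of \cite[Theorem 2.7]{JM} is that $\Sol(\sH[0,1])=\sH(\R)$, so $\sH[0,1]$ is such a set.

\begin{remark}\label{rem:endpoint}
The second assertion of that theorem, and the relation used in \cite[Section 5.2]{JM}, also allow $\mu=0$. When $\eta_{\btQ}>0$ this adds nothing for $\bQ\in\cM$, by right-continuity. When $\eta_{\btQ}=0$ the extra inequality can fail on $\sH[0,1]$. For example,
\[
\bQ=(\mathbf 1_{[1/2,1]},\mathbf 1_{[1/2,1]},1),\qquad \btQ=(\tfrac12,\tfrac12,1)
\]
both lie in $\sH[0,1]$, but $\cE(\bQ,\btQ)=-1$. This endpoint case has to be left out for $\sH[0,1]$ to be self-characterising at all, and that is why we require $\mu>0$.
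\end{remark}

Our first main result is the following.

\begin{thm}[The uniqueness theorem]\label{thm:unique}
The asymptotic Horn system $\sH[0,1]$ is the only strongly self-characterising subset of $\cM$.
\end{thm}

No topological, convexity or lattice hypothesis is placed on the competing sets. We deduce the theorem from a quantitative statement about the iterates $\cF^j$.

\begin{thm}[The convergence theorem]\label{thm:converge}
Let $\cA\subseteq\cM$ be arbitrary, let $n\ge1$, and let $j\ge3n(n+1)$. Then $\cF^j(\cA)$ contains $\sH_n[0,1]$, and the $n$-average of every point of $\cF^j(\cA)$ lies in $\sH_n[0,1]$. The Hausdorff distance between $\cF^j(\cA)$ and $\sH[0,1]$ is at most $1/n$.
\end{thm}

Thus the iteration solves the $n$-by-$n$ Horn problem exactly after $O(n^2)$ steps, although the definition of $\cF$ mentions neither matrices nor integers. Our proof does not assume the self-characterisation theorem, and recovers it along the way. It also shows that each half of the equation $\cF^2(\cA)=\cA$ gives one inclusion.

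\begin{cor}\label{cor:onesided}
Let $\cA\subseteq\cM$. If $\cA\subseteq\cF^2(\cA)$, then $\cA\subseteq\sH[0,1]$. If $\cA$ is closed and $\cF^2(\cA)\subseteq\cA$, then $\sH[0,1]\subseteq\cA$.
\end{cor}

\begin{remark}
It is conjectured after \cite[Corollary 5.10]{JM} that if $\sH[0,1]$ is the only strongly self-characterising set containing a given set $\cA$, then $\cF(\cA)=\sH[0,1]$. By Theorem \ref{thm:unique}, the empty set is a counterexample.
\end{remark}

\begin{remark}
The word ``strongly'' is needed. The weakly self-characterising sets of \cite{JM} are the maximal sets with $\cA\subseteq\cF(\cA)$. Consider $\bQ=(\frac12\mathbf 1_{[1/2,1]},0,\frac14)$. It satisfies its own inequalities, because $Q_1(Q_1(t)+\mu t)$ vanishes for $t<\frac12$ and is at most $\frac12$ elsewhere. By Zorn's lemma it lies in a weakly self-characterising set. But $\bQ\notin\sH[0,1]$, since $\bQ$ is its own $2$-average and is not in $\sH_2(\R)$.
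\end{remark}

\subsection{Sufficient families of inequalities}

Let $\mathscr I$ be the set of all \textbf{limiting Horn inequalities}, that is, of pairs $(\btQ,\mu)$ with $\btQ\in\sH[0,1]$ and $0<\mu\le\eta_{\btQ}$. We give it the topology of $\cQ\times\R$. Let $\mathscr R\subset\mathscr I$ be the set of rigid Horn inequalities of all sizes. A family $E\subseteq\mathscr I$ is \textbf{sufficient} if its set of solutions in $\cQ$ is exactly $\sH(\R)$.

\begin{thm}\label{thm:sufficient}
A family $E\subseteq\mathscr I$ is sufficient if and only if its closure contains $\mathscr R$.
\end{thm}

\begin{cor}\label{cor:ratios}
\leavevmode
\begin{enumerate}
\item Let $1\le r_k<n_k$ for $k\ge1$. The Horn inequalities indexed by the sets $T^{n_k}_{r_k}$ form a sufficient family if and only if the ratios $r_k/n_k$ are dense in $(0,1)$.
\item No sufficient family is minimal under inclusion.
\end{enumerate}
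\end{cor}

The ``if'' half of (1) is \cite[Theorem 2.12]{JM}, and the ``only if'' half is the converse asked for in \cite[Section 6]{JM}.

\section{The honeycomb approach to the limiting inequalities}\label{sec:honey}

\subsection{A symmetric form of the inequalities}

Let $x=(x_1,x_2,x_3)$ be any triple of integrable nondecreasing functions on $[0,1]$. Define its \textbf{level} $\ell(x)$, and an associated point $x^\flat\in\cQ$, by
\[
\ell(x)=\sum_{i=1}^3\int_0^1x_i\dd t,\qquad x^\flat(t)=\big(x_1(t),\,x_2(t),\,\ell(x)-x_3(1-t)\big).
\]
A \textbf{test} is a pair $(y,\mu)$, where $0<\mu\le1$ and $y$ is such a triple, of level $1-\mu$ and with values in $[0,1-\mu]$. We say that $x$ \textbf{passes} the test if
\begin{equation}\label{eq:test}
\sum_{i=1}^3\int_0^1x_i\big(y_i(t)+\mu t\big)\dd t\ \le\ \ell(x),
\end{equation}
and that it \textbf{fails} the test otherwise.

The map $(y,\mu)\mapsto(y^\flat,\mu)$ is a bijection from tests to pairs $(\btQ,\mu)$ with $\btQ\in\cM$ and $0<\mu\le\eta_{\btQ}$. Substituting $t\mapsto1-t$ in the third integral shows that the right side of \eqref{eq:test} minus the left side equals $\cE(x^\flat,y^\flat+\mu\bt)$.

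For $\cA\subseteq\cM$ and $j\ge0$, put
\[
\cK_j=\{x\mid x^\flat\in\Sol(\cF^j(\cA))\}.
\]
Each $\cK_j$ contains all constant triples and is closed under sums and positive multiples. A test $(y,\mu)$ has $y^\flat\in\cF^{j+1}(\cA)$ exactly when $y\in\cK_j$. Therefore
\begin{equation}\label{eq:Krec}
\cK_{j+1}=\{x\mid x\text{ passes every test }(y,\mu)\text{ with }y\in\cK_j\}.
\end{equation}

\subsection{Honeycombs and hives}

Indices $i$ are now read modulo $3$. Let $\Pi_\ell=\{u\in\R^3\mid u_1+u_2+u_3=\ell\}$ and
\[
\omega_1=(0,1,-1),\qquad\omega_2=(-1,0,1),\qquad\omega_3=(1,-1,0).
\]
A \textbf{honeycomb} of level $\ell$ is a nonempty finite graph $h$ embedded in $\Pi_\ell$, with a positive real weight on each edge, satisfying the following conditions.
\begin{itemize}
\item Each edge is either a bounded segment parallel to some $\omega_i$, or a ray pointing in the direction $+\omega_i$. We call $i$ the \textbf{type} of the edge. The coordinate $u_i$ is constant along it, and is called its \textbf{position}.
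\item Each vertex $v$ has degree at least $3$ and is \textbf{balanced}. This means that the number $s_i(v)$, defined as the weight leaving $v$ in direction $\omega_i$ minus the weight leaving in direction $-\omega_i$, has the same value $s(v)$ for $i=1,2,3$.
\end{itemize}
Write $m_\rho$ and $p_\rho$ for the weight and position of a ray $\rho$. Summing $s_i(v)$ over all vertices shows that the rays of each type have the same total weight $n=\sum_vs(v)$, the \textbf{mass} of $h$. The mass is positive, because a vertex that is extreme in a generic direction must emit a ray. Summing the identity $\sum_is_i(v)v_i=s(v)\ell$ over all vertices gives
\begin{equation}\label{eq:level}
\sum_\rho m_\rho p_\rho=n\ell .
\end{equation}

The \textbf{boundary} $\partial h$ is the triple whose $i$th entry is the quantile function of $\frac1n\sum m_\rho\delta_{p_\rho}$, the sum being over rays of type $i$. It has level $\ell$ by \eqref{eq:level}. Let $k_i(h)$ be the number of rays of type $i$ and $e(h)$ the number of bounded edges, both counted without weights, and set
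\[
e^*(h)=e(h)+\sum_{i=1}^3\max\{k_i(h)-2,\,0\}.
\]

\begin{thm}[Knutson and Tao \cite{KT99,KT01}]\label{thm:KT}
If three $n$-by-$n$ Hermitian matrices have sum zero, then the quantile functions of their empirical spectral measures form the boundary of a honeycomb of level $0$ and mass $n$ with integer weights.
\end{thm}

We recall the standard description of honeycombs by convex functions; it is the usual duality between tropical curves and subdivisions of their Newton polygons \cite[Section 3.1]{MS}. Put $[u,a]=\frac13\det(u,a,(1,1,1))$, so that $[u,\omega_i]=u_i-\frac13(u_1+u_2+u_3)$.

A honeycomb $h$ of mass $n$ is the corner locus of a convex piecewise affine function $\phi$ on $\Pi_\ell$. On each region $R$ of the complement of $h$, we have $\phi=[\,\cdot\,,a(R)]+\text{const}$ with $a(R)\in\Pi_n$. The point $a(R)$ increases by $m\omega_i$ when we cross an edge of type $i$ and weight $m$ towards larger $u_i$; balancing says that this rule is consistent. We normalise so that $a(R)_i=0$ on the regions adjacent to rays of type $i$. On such a region, $a(R)_{i+1}$ is the total weight of the rays of type $i$ that lie below it, in the sense of the coordinate $u_i$.

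The Legendre transform $\psi(a)=\sup_u([u,a]-\phi(u))$ is a \textbf{hive}: a convex piecewise affine function on the triangle $\Delta_n=\Pi_n\cap\R_{\ge0}^3$ whose creases are parallel to the sides. Up to an additive constant, every hive arises from exactly one honeycomb of each level. The maximal domains of linearity of $\psi$, which we call cells, subdivide $\Delta_n$, and this subdivision is dual to $h$:
\begin{itemize}
\item vertices $v$ of $h$ correspond to cells, with $\psi=[v,\,\cdot\,]+\text{const}$ on the cell of $v$;
\item bounded edges of $h$ correspond to interior edges of the subdivision;
\item rays of type $i$ correspond to edges on the side $a_i=0$, and the position of a ray is $\ell/3$ plus the derivative of $\psi$ along that edge in direction $\omega_i$.
\end{itemize}
An edge of type $i$ and weight $m$ corresponds to a translate of the segment from $0$ to $m\omega_i$. If the weights are integers, the subdivision therefore coarsens the unit triangulation of $\Delta_n$. That triangulation has $3\binom n2$ interior edges, so the honeycombs in Theorem \ref{thm:KT} satisfy
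\begin{equation}\label{eq:count}
e^*(h)\le3\binom n2+3(n-1).
\end{equation}

\begin{lem}\label{lem:max}
For every vertex $v$ of a honeycomb, $v_i$ lies between the smallest and the largest position of a ray of type $i$.
\end{lem}

\begin{proof}
Among the vertices with largest $i$th coordinate, take the one $v$ furthest in direction $\omega_i$. The direction $-\omega_{i+1}$ increases $u_i$ and is not the direction of a ray. Hence no edge leaves $v$ in that direction, and $s(v)=s_{i+1}(v)\ge0$.

Suppose that no edge leaves $v$ in direction $\omega_i$. Then $s(v)=s_i(v)\le0$, so $s(v)=0$ and $v$ has no edges of type $i$ or $i+1$. This is impossible at a vertex of degree at least $3$. So an edge does leave in direction $\omega_i$, and by the choice of $v$ it is a ray. The lower bound is proved in the same way, using the direction $-\omega_{i-1}$.
\end{proof}

\subsection{Changing weights and lengths}

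Consider all real weights on the edges of $h$ that are balanced at every vertex. We call $h$ \textbf{indecomposable} if these are just the multiples of its given weights. An indecomposable honeycomb is connected.

In general, the nonnegative balanced weights form a pointed polyhedral cone. A generator of an extreme ray of this cone defines an indecomposable honeycomb, after we delete the edges of weight zero and suppress the vertices of degree two. So the weights of any honeycomb $h$ are a sum of the weights of indecomposable honeycombs, which we call \textbf{summands} of $h$. A summand has at most $e(h)$ bounded edges. Each of its rays contains a unique ray of $h$, with which we identify it.

A \textbf{displacement} of $h$ of level $\sigma$ assigns a point $\xi(v)\in\Pi_\sigma$ to each vertex $v$, in such a way that for each bounded edge $vw$,
\[
\xi(w)-\xi(v)=\kappa_{vw}\,(w-v)\quad\text{for some }\kappa_{vw}\in\R.
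\]
For a ray $\rho$ of type $i$ starting at $v$, put $\xi_\rho=\xi(v)_i$. We call $\xi$ a \textbf{redrawing} if all the stretch factors $\kappa_{vw}$ are nonnegative. The identity map $\id$ is a redrawing, with all stretch factors equal to $1$.

\begin{lem}\label{lem:redraw}
A redrawing $\xi$ of $h$ of level $\sigma$ determines a honeycomb $h_\xi$ of level $\sigma$ and the same mass as $h$, and $e(h_\xi)$ is at most the number of positive stretch factors. The rays of $h_\xi$ are obtained by moving each ray $\rho$ to position $\xi_\rho$, and merging rays of the same type and position by adding their weights. The order of the rays is weakly preserved, so $\partial h_\xi$ depends linearly on $\xi$.
\end{lem}

\begin{proof}
Let $\psi$ be the hive of $h$. For each bounded edge $vw$, the function $[\xi(w)-\xi(v),\,\cdot\,]$ is constant along the dual edge. Since $\Delta_n$ is simply connected, there is a continuous function $\psi_\xi$ equal to $[\xi(v),\,\cdot\,]+\text{const}$ on the cell of each vertex $v$. Across the edge dual to $vw$, its gradient jumps by $\kappa_{vw}$ times the jump for $\psi$. Hence $\psi_\xi$ is a hive, creased exactly along the edges with $\kappa_{vw}>0$.

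Let $h_\xi$ be its honeycomb of level $\sigma$. The statements about rays follow by restricting the convex function $\psi_\xi$ to the sides of $\Delta_n$.
\end{proof}

The next lemma is a version, for real weights, of the trading construction in \cite{KTW}.

\begin{lem}\label{lem:trade}
Let $h$ be indecomposable of mass $n$. If real numbers $q_\rho$ and $\sigma$ satisfy $\sum_\rho m_\rho q_\rho=n\sigma$, then there is a displacement $\xi$ of level $\sigma$ with $\xi_\rho=q_\rho$ for every ray $\rho$.
\end{lem}

\begin{proof}
We must solve a linear system in the unknowns $\xi(v)_i$. It has three kinds of equation:
\begin{itemize}
\item $\sum_i\xi(v)_i=\sigma$ for each vertex $v$;
\item $\xi(v)_i-\xi(w)_i=0$ for each bounded edge going from $v$ to $w$ in direction $\omega_i$;
\item $\xi(v)_i=q_\rho$ for each ray $\rho$ of type $i$ starting at $v$.
\end{itemize}
Take a linear combination with coefficients $-s'(v)$ on the vertex equations and $m'$ on the edge equations. Its left side vanishes identically exactly when the weights $m'$ are balanced, with common value $s'(v)$ at $v$. By indecomposability, the only such relation up to scale comes from the given weights. The system is therefore solvable if $\sum_\rho m_\rho q_\rho-\sigma\sum_vs(v)=0$, which is the hypothesis.
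\end{proof}

We draw two consequences. The first provides the decrease in our induction.

\begin{lem}[Contraction]\label{lem:contract}
Let $h$ be indecomposable with $e(h)\ge1$. Then $\partial h$ is the sum of a constant triple and finitely many boundaries $\partial h'$ of honeycombs with $e^*(h')\le e(h)-1$.
\end{lem}

\begin{proof}
Let $k=\sum_ik_i(h)$. By Lemma \ref{lem:trade}, the displacements of level $0$ form a vector space of dimension at least $k-1$. As $h$ is connected, those with all stretch factors zero are the constant maps, which form a plane. So the vectors of stretch factors form a subspace $\Lambda\subseteq\R^{e(h)}$ of dimension at least $k-3$.

The subspace $\Lambda$ contains $(1,\dots,1)$, which comes from a translate of $\id$. Write this vector as a sum of generators of extreme rays of the cone $\Lambda\cap\R_{\ge0}^{e(h)}$. Each generator has at least $\dim\Lambda-1\ge k-4$ zero coordinates. The corresponding redrawings add up to $\id$, apart from a constant map. By Lemma \ref{lem:redraw}, $\partial h$ is a constant triple plus a sum of boundaries $\partial h'$ with
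\[
e(h')\le e(h)-(k-4),\qquad k_i(h')\le k_i(h).
\]

If two of the numbers $k_i(h)$ were equal to $1$, then by Lemma \ref{lem:max} there would be only one vertex, contrary to $e(h)\ge1$. Hence $\sum_i\max\{k_i(h)-2,0\}\le k-5$, and so
\[
e^*(h')\le e(h)-(k-4)+(k-5)=e(h)-1.\qedhere
\]
\end{proof}

The second consequence allows us to move the rays a long way without creating edges. The price is that some rays may be lost and the weights may change.

\begin{lem}[Sliding]\label{lem:slide}
Let $h$ be a honeycomb of level $\ell$ and mass $n$, and let real numbers $c_\rho$ and $\sigma$ satisfy
\begin{equation}\label{eq:excess}
\sum_\rho m_\rho c_\rho>n\sigma .
\end{equation}
Then there are an indecomposable honeycomb $h'$ of level $\ell-\sigma$ with $e(h')\le e(h)$, and a type-preserving map $\iota$ from the rays of $h'$ to the rays of $h$, such that
\[
p'_\rho>p_{\iota\rho}-c_{\iota\rho}\quad\text{for every ray $\rho$ of $h'$},\qquad\quad \sum_\rho m'_\rho c_{\iota\rho}>n'\sigma .
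\]
Here $p'_\rho$, $m'_\rho$ and $n'$ are the positions, weights and mass of $h'$.
\end{lem}

\begin{proof}
We use induction on $e(h)$. Both sides of \eqref{eq:excess} are additive in the weights, so some summand of $h$ also satisfies \eqref{eq:excess}. We may therefore assume that $h$ is indecomposable.

Put $\varepsilon=(\sum_\rho m_\rho c_\rho-n\sigma)/(3n)>0$, so that $\sum_\rho m_\rho(\varepsilon-c_\rho)=-n\sigma$. Lemma \ref{lem:trade} gives a displacement $\xi$ of level $-\sigma$ with $\xi_\rho=\varepsilon-c_\rho$. Let $\theta\in(0,1]$ be the largest number for which $\id+\theta\xi$ is a redrawing. Let $\bar h$ be the resulting honeycomb, which has level $\ell-\theta\sigma$ and mass $n$.

Each ray $\rho$ of $\bar h$ is formed by merging one or more rays of $h$. Let $\bar\iota\rho$ be one of these with the largest value of $c$. Then
\begin{equation}\label{eq:step}
\bar p_\rho>p_{\bar\iota\rho}-\theta c_{\bar\iota\rho},\qquad\sum_\rho\bar m_\rho c_{\bar\iota\rho}>n\sigma .
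\end{equation}
If $\theta=1$, take for $h'$ a summand of $\bar h$ that inherits the second inequality in \eqref{eq:step}. This covers the base case $e(h)=0$.

If $\theta<1$, then some stretch factor of $\id+\theta\xi$ is zero, so $e(\bar h)<e(h)$. Apply the induction hypothesis to $\bar h$, with the numbers $(1-\theta)c_{\bar\iota\rho}$ and $(1-\theta)\sigma$. Composing the resulting map of rays with $\bar\iota$ and using \eqref{eq:step} completes the proof.
\end{proof}

\subsection{The dual honeycomb}\label{sec:dual}

Let $h$ be a honeycomb of level $\ell$ and mass $1$ whose boundary $x=\partial h$ is not constant, and write $k_i=k_i(h)$. Let $x_{i,1}<\dots<x_{i,k_i}$ be the positions of the rays of type $i$. Let $g_{i,a}$ be the total weight of the first $a-1$ of these rays, so that $x_i=x_{i,a}$ on $(g_{i,a},g_{i,a+1})$. Put
\[
N=\sum_{i=1}^3x_{i,k_i}-\ell>0,\qquad x_{i,0}=x_{i,k_i}-N,\qquad b_{i,a}=x_{i,a}-x_{i,a-1}\quad(1\le a\le k_i).
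\]

\begin{lem}[Duality]\label{lem:dual}
The numbers $b_{i,a}$ are nonnegative. There is a honeycomb $h^\vee$ of level $1$ and mass $N$, with $e(h^\vee)\le e^*(h)$, whose rays of type $i$ have positions $g_{i,a}$ and weights $b_{i,a}$ for $1\le a\le k_i$, a ray of weight zero being omitted.
\end{lem}

\begin{proof}
Let $x^+=(x_{1,k_1},x_{2,k_2},x_{3,k_3})$. By Lemma \ref{lem:max}, every vertex of $h$ lies in the triangle
\[
T=\{u\in\Pi_\ell\mid u_i\le x_i^+\text{ for all }i\}=x^+-\Delta_N .
\]
Let $\phi$ be the convex function of $h$. Then $d\mapsto\phi(x^+-d)$ is a hive on $\Delta_N$. On the cell coming from a region $R$ it equals $[a(R),d]+\text{const}$. Let $h^\vee$ be the honeycomb of level $1$ belonging to this hive.

Its rays of type $i+1$ are determined by the restriction of $\phi$ to the side $u_{i+1}=x^+_{i+1}$ of $T$. On this side, $u_i$ ranges over $[x_{i,0},x_{i,k_i}]$. Every ray of $h$ of type $i$ starts in $T$ and leaves it through this side, so $x_{i,1}\ge x_{i,0}$. In the half-plane $u_{i+1}>x^+_{i+1}$, the honeycomb $h$ consists of these rays alone. By continuity we may compute the restriction of $\phi$ from this half-plane. The region there that borders the segment $x_{i,a-1}<u_i<x_{i,a}$ has $a(R)_{i+1}=g_{i,a}$. So this segment gives a ray of $h^\vee$ of type $i+1$, position $g_{i,a}$ and weight $b_{i,a}$. A cyclic permutation of the coordinates changes type $i+1$ into type $i$.

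It remains to count edges. The bounded edges of $h^\vee$ correspond to the edges of $h$ that meet the interior of $T$. The highest ray of type $i$ lies in the line $u_i=x_i^+$, so it misses the interior.

The same is true of the lowest ray of type $i$. Indeed, each corner of $\Delta_1$ lies in just one cell of the hive of $h$, because creases are parallel to the sides. Hence the lowest ray of type $i$ starts at the same vertex as the highest ray of type $i+1$. It thus starts on the line $u_{i+1}=x_{i+1}^+$ and moves away from $T$. At most $\max\{k_i-2,0\}$ rays of type $i$ remain, which gives $e(h^\vee)\le e^*(h)$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Reversing a failed test}

The following proposition is the main step. Its triple $y$ is not assumed to have anything to do with matrices or honeycombs.

\begin{prop}\label{prop:reverse}
Let $h$ be a honeycomb, and let $(y,\mu)$ be a test that $\partial h$ fails. Then there are an indecomposable honeycomb $h'$ with $e(h')\le e^*(h)$ and a number $\nu\in(0,1)$ such that $((1-\nu)\partial h',\nu)$ is a test and $y$ fails it.
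\end{prop}

\begin{proof}
Rescale the weights so that $h$ has mass $1$. Constant triples pass every test, so $x=\partial h$ is not constant, and we may use the notation of Section \ref{sec:dual}. The function $t\mapsto y_i(t)+\mu t$ is strictly increasing. Let $\tau_{i,a}$ be the Lebesgue measure of the set where it is less than $g_{i,a}$.

For all but finitely many $u\in[0,1]$ we have $x_i(u)=x_{i,k_i}-\sum_ab_{i,a}\mathbf 1\{u<g_{i,a}\}$. The left side of \eqref{eq:test} is therefore $\ell(x)+N-\sum_{i,a}b_{i,a}\tau_{i,a}$. Failure of the test means that
\begin{equation}\label{eq:fail}
\sum_{i,a}b_{i,a}\tau_{i,a}<N .
\end{equation}
Define $c_{i,a}=g_{i,a}-\mu\tau_{i,a}$. If $\tau_{i,a}<t'<t<1$, then $y_i(t)\ge y_i(t')\ge g_{i,a}-\mu t'$. Letting $t'\downarrow\tau_{i,a}$ gives
\begin{equation}\label{eq:ylower}
y_i(t)\ge c_{i,a}\qquad\text{whenever }\tau_{i,a}<t<1.
\end{equation}

Now consider the dual honeycomb $h^\vee$, whose rays are labelled by pairs $(i,a)$. By \eqref{eq:level} we have $\sum b_{i,a}g_{i,a}=N$. Together with \eqref{eq:fail}, this yields
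\[
\sum_{i,a}b_{i,a}c_{i,a}>N(1-\mu).
\]
Apply Lemma \ref{lem:slide} to $h^\vee$ with $\sigma=1-\mu$. We get a honeycomb of level $\mu$ in which each ray $\rho$ has position greater than $g_{\iota\rho}-c_{\iota\rho}=\mu\tau_{\iota\rho}$. Dilate it by $1/\mu$, keeping the weights. The result is an indecomposable honeycomb $h'$ of level $1$, with $e(h')\le e(h^\vee)\le e^*(h)$ and
\[
p'_\rho>\tau_{\iota\rho}\ge0\quad\text{for all }\rho,\qquad\quad\frac1{n'}\sum_\rho m'_\rho c_{\iota\rho}>1-\mu .
\]

By Lemma \ref{lem:max}, all coordinates of all vertices of $h'$ are positive. At each vertex they sum to $1$, so $z=\partial h'$ takes values in $(0,1)$. Hence $((1-\nu)z,\nu)$ is a test for every $\nu\in(0,1)$. Choose $\nu$ so small that $(1-\nu)p'_\rho>\tau_{\iota\rho}$ for all $\rho$. Then \eqref{eq:ylower} gives
\[
\sum_{i=1}^3\int_0^1y_i\big((1-\nu)z_i(t)+\nu t\big)\dd t\ \ge\ \frac1{n'}\sum_\rho m'_\rho c_{\iota\rho}\ >\ 1-\mu=\ell(y).\qedhere
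\]
\end{proof}

\subsection{Convergence and uniqueness}

\begin{prop}\label{prop:absorb}
For every $\cA\subseteq\cM$, every $n\ge1$ and every $j\ge3n(n+1)-4$, we have $\sH_n(\R)\subseteq\Sol(\cF^j(\cA))$.
\end{prop}

\begin{proof}
We prove the following two statements for all integers $m\ge0$.
\begin{itemize}
\item[(a$_m$)] If $h$ is indecomposable and $e(h)\le m$, then $\partial h\in\cK_j$ for all $j\ge2m$.
\item[(b$_m$)] If $h$ is any honeycomb with $e^*(h)\le m$, then $\partial h\in\cK_j$ for all $j\ge2m+2$.
\end{itemize}
A connected honeycomb without bounded edges has one vertex, and so has constant boundary. This proves (a$_0$).

Assume (a$_m$), and suppose that (b$_m$) is false for some $h$ and $j$. By \eqref{eq:Krec}, $\partial h$ fails a test $(y,\mu)$ with $y\in\cK_{j-1}$. By Proposition \ref{prop:reverse}, $y$ fails a test $((1-\nu)\partial h',\nu)$ with $h'$ indecomposable and $e(h')\le m$. But $(1-\nu)\partial h'\in\cK_{j-2}$ by (a$_m$), so \eqref{eq:Krec} gives $y\notin\cK_{j-1}$. This contradiction proves (b$_m$).

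Next, (b$_m$) implies (a$_{m+1}$) by Lemma \ref{lem:contract}, since $\cK_j$ contains the constants and is closed under addition. This completes the induction.

Finally, apply Theorem \ref{thm:KT} to the matrices $A$, $B$, $-(A+B)$. It shows that each point of $\sH_n(\R)$ equals $(\partial h)^\flat$ for a honeycomb $h$ satisfying \eqref{eq:count}. For $m=3\binom n2+3(n-1)$ we have $2m+2=3n(n+1)-4$, so the proposition follows from (b$_m$).
\end{proof}

We now recover the self-characterisation theorem of \cite{JM}.

\begin{prop}\label{prop:SC}
We have $\Sol(\sH[0,1])=\sH(\R)$, and hence $\cF(\sH[0,1])=\sH[0,1]$.
\end{prop}

\begin{proof}
Let $\cA_j=\cF^j(\varnothing)$. The map $\cF^2$ preserves inclusions, so the sets $\cA_{2k}$ increase with $k$. Given $k$ and $n$, Proposition \ref{prop:absorb} therefore gives
\[
\Sol(\cA_{2k})\supseteq\Sol(\cA_{2l})\supseteq\sH_n(\R)\qquad\text{for all large }l.
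\]
Since $\Sol(\cA_{2k})$ is closed, it contains $\sH(\R)$. Thus $\sH[0,1]\subseteq\cA_{2k+1}$ for every $k$. Using Proposition \ref{prop:absorb} again,
\[
\Sol(\sH[0,1])\supseteq\Sol(\cA_{2k+1})\supseteq\sH_n(\R)\qquad\text{for all large }k.
\]
Taking closures shows that $\Sol(\sH[0,1])\supseteq\sH(\R)$.

Conversely, a triple $\bQ\in\Sol(\sH[0,1])$ satisfies all Horn inequalities. By Theorem \ref{thm:known}(1), $\bQ^n\in\sH_n(\R)$ for all $n$, and so $\bQ\in\sH(\R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converge}]
Let $j\ge3n(n+1)$. By Proposition \ref{prop:absorb}, both $\cF^{j-1}(\cA)$ and $\cF^j(\cA)$ contain $\sH_r[0,1]$ for all $r\le n$. In particular, $\cF^{j-1}(\cA)$ contains $\bQ_{I,J,K,n}$ for every $(I,J,K)\in T^n_r$ with $r<n$. Every $\bQ\in\cF^j(\cA)$ therefore satisfies the Horn inequalities of size $n$, so $\bQ^n\in\sH_n[0,1]$.

By Proposition \ref{prop:SC}, the same conclusions hold for $\sH[0,1]=\cF^j(\sH[0,1])$. So each point of either set is within $1/n$ of its $n$-average, and this average belongs to both sets.
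\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:onesided} and Theorem \ref{thm:unique}]
If $\cA\subseteq\cF^2(\cA)$, then $\cA\subseteq\cF^{2k}(\cA)$ for all $k$. By Theorem \ref{thm:converge}, every point of $\cA$ is at distance zero from the closed set $\sH[0,1]$, and so belongs to it. If $\cF^2(\cA)\subseteq\cA$, then $\cF^{2k}(\cA)\subseteq\cA$ for all $k$, so $\sH[0,1]$ lies in the closure of $\cA$. This proves the corollary.

A strongly self-characterising set is closed and satisfies $\cF^2(\cA)=\cA$, so it equals $\sH[0,1]$. Together with Proposition \ref{prop:SC}, this proves the theorem.
\end{proof}

\subsection{The criterion for sufficiency}

We first note that a sequence converges to a point of $\mathscr I$ if and only if its densities converge weak-$*$ in $L^\infty$ to the densities of that point. Indeed, $\mu=\int f_i$, and $\tilde Q_i+\mu t$ is the quantile function of the probability density $f_i/\mu$. For probability measures on $[0,1]$, weak convergence is equivalent to $L^1$ convergence of quantile functions. Since $0\le f_i\le1$, testing against continuous functions is equivalent to testing against integrable ones.

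The main task is to isolate a rigid inequality from all limiting inequalities that are not close to it.

\begin{prop}\label{prop:isolate}
Let $f^0$ be the densities of a rigid Horn inequality, and let $\delta>0$. There is a bounded triple $\bQ\in\cQ$ that violates this inequality, but satisfies every inequality in $\mathscr I$ whose densities $f$ have $\max_i\|f_i-f^0_i\|_1\ge\delta$.
\end{prop}

\begin{proof}
Let the given inequality come from $T^n_r$. Put $H(\mu)=\mu(1-\mu)/2$ and $\bS=(t,\,t,\,t+\frac12)\in\cQ$. This is a continuous version of the triple used for perturbations in \cite[Section 4.2]{JM}. For every $(\btQ,\mu)\in\mathscr I$ with densities $f$, equation \eqref{eq:pairing} gives
\begin{equation}\label{eq:S}
\langle\bS,f\rangle=\mu\Big(\tr(\btQ)-\frac\mu2+\frac12\Big)=H(\mu).
\end{equation}

Let $\mathcal P$ be the set of triples $\varphi$ of $n$-atomic functions with values in $[0,1]$, not necessarily monotone, such that the three integrals $\int\varphi_i$ have a common value $\mu(\varphi)$ and $\langle\,\cdot\,,\varphi\rangle\ge0$ on $\sH_n(\R)$. This is a polytope, because $\sH_n(\R)$ is polyhedral. By Proposition \ref{prop:SC}, the $n$-average $f^n$ of the densities of any inequality in $\mathscr I$ belongs to $\mathcal P$.

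By Theorem \ref{thm:known}(3), we can choose $\bP$, with simple spectra, in the relative interior of the facet of $\sH_n(\R)$ defined by $f^0$. Write $\mathbf 0=(0,0,0)$ and $\mathbf 1=(1,1,1)$. If $\varphi\in\mathcal P$ and $\langle\bP,\varphi\rangle=0$, then $\langle\,\cdot\,,\varphi\rangle$ vanishes on the whole facet. Since $\langle\,\cdot\,,\mathbf 1\rangle$ is the trace, it follows that $\varphi=\alpha f^0+\beta\mathbf 1$ with $\alpha\ge0$. The bounds $0\le\varphi_i\le1$ force $\beta\ge0$ and $\alpha+\beta\le1$. So these $\varphi$ form the triangle with vertices $\mathbf 0$, $\mathbf 1$ and $f^0$. There is thus a constant $c>0$ such that $\langle\bP,\varphi\rangle\ge c$ at every other vertex of $\mathcal P$.

For $0<\varepsilon'\le\varepsilon$ define
\[
\bQ=\bP-(\varepsilon+\varepsilon')\bS^n+\varepsilon\bS,\qquad
G(\varphi)=\big\langle\bP-(\varepsilon+\varepsilon')\bS^n,\varphi\big\rangle+\varepsilon H(\mu(\varphi)).
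\]
Fix $\varepsilon$ small enough that the following two statements hold for all $\varepsilon'\le\varepsilon$. First, the entries of $\bQ$ are nondecreasing, so that $\bQ\in\cQ$; this is possible because $\bP$ has simple spectra. Second, $G\ge c/2$ at every vertex of $\mathcal P$ other than $\mathbf 0$, $\mathbf 1$ and $f^0$. At those three vertices, the vanishing of the traces and \eqref{eq:S} give
\[
G(\mathbf 0)=G(\mathbf 1)=0,\qquad G(f^0)=\langle\bQ,f^0\rangle=-\varepsilon'H(r/n)<0 .
\]
In particular, $\bQ$ violates the given inequality.

Now take any $(\btQ,\mu)\in\mathscr I$, with densities $f$. Write $f^n=\sum_\varphi\theta_\varphi\varphi$ as a convex combination of the vertices of $\mathcal P$, and put $\theta=\theta_{f^0}$. Then $\mu=\sum\theta_\varphi\mu(\varphi)$, and since $H$ is quadratic,
\[
H(\mu)-\sum_\varphi\theta_\varphi H(\mu(\varphi))
=\frac14\sum_{\varphi,\varphi'}\theta_\varphi\theta_{\varphi'}\big(\mu(\varphi)-\mu(\varphi')\big)^2
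\ge\frac{\theta(\theta_{\mathbf 0}+\theta_{\mathbf 1})}{2n^2}.
\]
The triple $\bP-(\varepsilon+\varepsilon')\bS^n$ is $n$-atomic, so it has the same pairing with $f$ and with $f^n$. Using \eqref{eq:S}, and setting $c'=\min\{c/2,\,\varepsilon/(2n^2)\}$, we obtain
\begin{align*}
\langle\bQ,f\rangle
&\ge\sum_\varphi\theta_\varphi G(\varphi)+\frac{\varepsilon\,\theta(\theta_{\mathbf 0}+\theta_{\mathbf 1})}{2n^2}\\
&\ge\frac c2(1-\theta-\theta_{\mathbf 0}-\theta_{\mathbf 1})-\varepsilon'\theta+\frac{\varepsilon\,\theta(\theta_{\mathbf 0}+\theta_{\mathbf 1})}{2n^2}
\ \ge\ \theta\big(c'(1-\theta)-\varepsilon'\big).
\end{align*}
Finally, $f^0_i$ is an $n$-atomic indicator function and $0\le f_i\le1$, so
\[
\|f_i-f_i^0\|_1=\|f^n_i-f_i^0\|_1\le1-\theta .
\]
Choose $\varepsilon'=\min\{\varepsilon,c'\delta\}$. If $\max_i\|f_i-f_i^0\|_1\ge\delta$, then $1-\theta\ge\delta$, and therefore $\langle\bQ,f\rangle\ge0$.
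\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sufficient}]
Every point of $\sH(\R)$ satisfies all of $\mathscr I$, by Proposition \ref{prop:SC}. Suppose that the closure of $E$ contains $\mathscr R$, and that $\bQ\in\cQ$ satisfies $E$. By \eqref{eq:pairing} and weak-$*$ convergence of densities, $\bQ$ satisfies $\mathscr R$. Theorem \ref{thm:known}(2) gives $\bQ^n\in\sH_n(\R)$ for all $n$, so $\bQ\in\sH(\R)$.

Conversely, suppose that some rigid inequality, with densities $f^0$, is not in the closure of $E$. Convergence of densities in $L^1$ implies weak-$*$ convergence. Hence the densities of the members of $E$ stay at $L^1$ distance at least some $\delta>0$ from $f^0$. Proposition \ref{prop:isolate} then gives a solution of $E$ outside $\sH(\R)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ratios}]
For (1), the triple $I=J=K=\{1,\dots,r\}$ gives a rigid inequality with $\mu=r/n$, for any $1\le r<n$. By Theorem \ref{thm:sufficient}, the ratios in a sufficient family must therefore be dense.

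For completeness we also prove the opposite implication. Fix $(I,J,K)\in T^n_r$, and pass to a subsequence with $r_k/n_k\to r/n$ and $n_k\to\infty$. Put
\[
m=\min\big\{\lfloor r_k/r\rfloor,\ \lfloor(n_k-r_k)/(n-r)\rfloor\big\}.
\]
Start from matrices $A,B,A+B$ with spectra $\lambda(I),\lambda(J),\lambda(K)$. Multiply them by $m$, take the direct sum of $m$ copies, and pad with zeros to size $r_k$. The new spectra are partitions with parts at most $n_k-r_k$, so they define an element of $T^{n_k}_{r_k}$. Since $mn/n_k\to1$, the corresponding inequalities converge to the given one, and Theorem \ref{thm:sufficient} applies.

For (2), we show that $\mathscr R$ has no isolated points. Take a rigid triple in $T^n_r$. In each of its three partitions, multiply every part by $m$ and repeat it $m$ times. Littlewood--Richardson coefficients are unchanged when all three partitions are transposed, so two applications of Theorem \ref{thm:known}(4) show that the coefficient is still $1$. Regard the result as an element of $T^{mn+1}_{mr}$. As $m\to\infty$, these rigid inequalities converge to the original one, and they differ from it because $mr/(mn+1)\ne r/n$.

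Now let $E$ be sufficient, and remove one point from it. The closure of what remains contains every other point of $\mathscr R$. As $\mathscr R$ has no isolated points, this closure contains all of $\mathscr R$, so the smaller family is still sufficient.
\end{proof}

\section{Directions for further work}\label{sec:further}

We do not know the true rate of convergence in Theorem \ref{thm:converge}. The bound $O(j^{-1/2})$ comes from removing a single edge for every two applications of $\cF$, and may be far from sharp.

Theorem \ref{thm:sufficient} shows that the closure of $\mathscr R$ in $\mathscr I$ is the unique smallest closed sufficient family. It would be interesting to describe this closure directly in terms of quantile functions, without reference to Littlewood--Richardson coefficients.

Finally, the count in Lemmas \ref{lem:contract} and \ref{lem:dual} uses the planar geometry of honeycombs. One can ask whether uniqueness persists for sums of three or more matrices, or for other eigenvalue problems that have a Horn-type recursion.

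\begin{thebibliography}{99}

\bibitem{Be} P. Belkale, \emph{Local systems on $\mathbb P^1-S$ for $S$ a finite set}, Compositio Math. \textbf{129} (2001), 67--86.

\bibitem{BCDLT} H. Bercovici, B. Collins, K. Dykema, W. S. Li and D. Timotin, \emph{Intersections of Schubert varieties and eigenvalue inequalities in an arbitrary finite factor}, J. Funct. Anal. \textbf{258} (2010), 1579--1627.

\bibitem{BL06} H. Bercovici and W. S. Li, \emph{Eigenvalue inequalities in an embeddable factor}, Proc. Amer. Math. Soc. \textbf{134} (2006), 75--80.

\bibitem{BL20} H. Bercovici and W. S. Li, \emph{The enumeration of extreme rigid honeycombs}, arXiv:2004.05736.

\bibitem{Fu} W. Fulton, \emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. \textbf{37} (2000), 209--249.

\bibitem{Ho} A. Horn, \emph{Eigenvalues of sums of Hermitian matrices}, Pacific J. Math. \textbf{12} (1962), 225--241.

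\bibitem{JM} S. G. G. Johnston and C. McSwiggen, \emph{On the limiting Horn inequalities}, arXiv:2410.08907.

\bibitem{Kly} A. A. Klyachko, \emph{Stable bundles, representation theory and Hermitian operators}, Selecta Math. (N.S.) \textbf{4} (1998), 419--445.

\bibitem{KT99} A. Knutson and T. Tao, \emph{The honeycomb model of $GL_n(\mathbb C)$ tensor products I: Proof of the saturation conjecture}, J. Amer. Math. Soc. \textbf{12} (1999), 1055--1090.

\bibitem{KT01} A. Knutson and T. Tao, \emph{Honeycombs and sums of Hermitian matrices}, Notices Amer. Math. Soc. \textbf{48} (2001), 175--186.

\bibitem{KTW} A. Knutson, T. Tao and C. Woodward, \emph{The honeycomb model of $GL_n(\mathbb C)$ tensor products II: Puzzles determine facets of the Littlewood--Richardson cone}, J. Amer. Math. Soc. \textbf{17} (2004), 19--48.

\bibitem{MS} D. Maclagan and B. Sturmfels, \emph{Introduction to tropical geometry}, Graduate Studies in Mathematics, vol.~161, American Mathematical Society, 2015.

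\bibitem{MPW} A. Moitra, A. Postnikov and D. Woodruff, \emph{Honeycombs and sums of Hermitian matrices, revisited}, arXiv:2607.06710.

\end{thebibliography}

\end{document}
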